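\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Om}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Posterior computation by one linearisation]{A short proof of polynomial-time posterior computation in the Schr\"odinger model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nickl and Wang showed that the posterior mean in a high-dimensional, non-linear inverse problem for the Schr\"odinger equation can be computed in polynomial time. We give a short proof of their theorem. The forward map is linearised once, at a kernel regression estimate. The resulting Gaussian posterior is within a constant factor of the true one, outside a set to which both give exponentially small mass. Importance sampling therefore attains precision $\eps$ in dimension $D$ with $O(D+\eps^{-2})$ PDE solves. The proof uses no convexity of the likelihood, no mixing time bounds and no chaining.
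\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bayesian inference on a parameter $\theta\in\R^D$ from $N$ observations $Z^{(N)}$ requires integrals against the posterior measure
\begin{equation}\label{post}
d\Pi(\theta|Z^{(N)})\propto e^{\ell_N(\theta)}\,d\Pi(\theta),
\end{equation}
where $\Pi$ is the prior and $\ell_N$ the log-likelihood. In non-linear inverse problems $\ell_N$ is not concave, and when $D$ grows with $N$ it is not clear that such integrals can be computed at less than exponential cost.

Nickl and Wang \cite{NW} proved that polynomial cost suffices when $\theta$ parametrises the potential of a Schr\"odinger equation. They did so by analysing a Langevin algorithm. We show that under their hypotheses the posterior is comparable to an explicit Gaussian measure, so that weighted independent Gaussian draws are enough.

\subsection{Setting and contributions}

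Let $\G(\theta)=u_\theta$ solve the boundary value problem
\begin{equation}\label{pde}
\tfrac12\Delta u-f_\theta u=0\ \text{ in }\Om,\qquad u=g\ \text{ on }\partial\Om,
\end{equation}
on a domain $\Om\subset\R^d$, $d\le3$, with potential $f_\theta>0$. The data $Z^{(N)}=(Y_i,X_i)_{i=1}^N$ are
\begin{equation}\label{data}
Y_i=\G(\theta_0)(X_i)+\xi_i,\qquad X_i\sim\mathrm{Uniform}(\Om),\quad \xi_i\sim N(0,1),
\end{equation}
with all $X_i,\xi_i$ independent, and $\ell_N(\theta)=-\frac12\sum_i(Y_i-\G(\theta)(X_i))^2$. The prior is a $D$-dimensional Gaussian series of integer regularity $\alpha$. Section \ref{sec:main} gives the details. Our Condition \ref{cond} is implied by the hypotheses of \cite{NW}, so the following statement contains their main result, \cite[Theorem 1.1]{NW}, with explicit exponents.

\begin{thm}\label{main}
Assume Condition \ref{cond} and let $P>0$. For every $\eps\ge N^{-P}$ there is a randomised algorithm which solves $D+1+\lceil\eps^{-2}\rceil$ linear elliptic boundary value problems, performs $O(N^4+ND\eps^{-2})$ further operations, and returns $\hat\theta_\eps\in\R^D$ such that
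\[
\big|\hat\theta_\eps-E^\Pi[\theta|Z^{(N)}]\big|\le\eps
\]
with probability at least $1-C\exp(-cN^{d/(2\alpha+d)})$ over the data and the randomisation. The constants $c,C>0$ do not depend on $N,D,\eps$.
\end{thm}

No warm start is assumed. The proof rests on one count of exponents. Put $\delta=N^{-\alpha/(2\alpha+d)}$ and $r=N^{-(\alpha-2)/(2\alpha+d)}$. For a typical posterior draw, $\G(\theta)$ lies within $O(\delta)$ of $\G(\theta_0)$, and $\theta$ lies within $O(r)$ of an easily computed estimator $\bar\theta$. Linearising $\G$ at $\bar\theta$ changes the regression function by $O(r^2)$. It therefore changes the log-likelihood by a multiple of
\begin{equation}\label{key}
N\delta r^2=N^{(d+4-\alpha)/(2\alpha+d)}.
\end{equation}
In \cite{NW}, $\alpha>6$ is an integer and $d\le3$. Hence $\alpha\ge d+4$, and \eqref{key} is at most $1$.

To make this rigorous we measure regression functions in the Hilbert norm $(\|w\|_{L^2}^2+\delta^2\|w\|_{H^\alpha}^2)^{1/2}$. Two standard concentration inequalities then control the design and the noise on the whole linear space $H^\alpha$ (Lemma \ref{event}). This one lemma serves for the initialiser, for the concentration of the posterior and for the linearisation error.

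\subsection{Related literature}

\subsubsection{Proofs by log-concave approximation}
The proof in \cite{NW} obtains local concavity of $\ell_N$ by chaining for its Hessian, and extends $\ell_N$ to a globally concave surrogate. It compares the two posteriors by means of $M$-estimation and posterior contraction theory, and then applies the Langevin bounds of \cite{DM}. The initialiser needs a separate wavelet analysis. This route was generalised and streamlined in \cite{BN}, \cite[Chapter 5]{Nbook} and \cite{Alt}. The version of Altmeyer \cite{Alt}, the simplest we know, dispenses with $M$-estimation. It retains the Hessian bounds, the contraction theorem, the surrogate and the Langevin theory, and its general theorem takes the initialiser as given. Initialisers for further models are constructed in \cite{W}.

The proof below uses no result of these papers. Its only inputs are the general facts listed in Appendix \ref{app}. We do not reprove the statements of \cite{NW} about their particular Langevin chain or the posterior mode, nor their theory for general forward maps.

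\subsubsection{Gaussian approximations}
Importance sampling from a Gaussian approximation is classical \cite{Gew}. The work closest to ours in method is \cite{SSW}, which studies importance sampling from the Laplace approximation for inverse problems in fixed dimension. Error bounds for Gaussian approximations in high-dimensional non-linear problems are given in \cite{HK,Spo,GW}. Expanding at a preliminary estimator instead of the mode is the idea of Le Cam's one-step method. What we add is that in the regime of \cite{NW} a single such step already gives bounded importance weights, together with an elementary proof of this fact. In \cite{KSV} the Schr\"odinger problem is made linear by placing the prior on $u$ or $\Delta u$, which leads to a different posterior.

\subsubsection{Sources of the ingredients}
From \cite{NW} we take the plan of comparing the posterior with a tractable measure on a set of large mass, and the initialiser based on $f=\Delta u/(2u)$. The PDE estimates of Section \ref{sec:pde} are variants of those in \cite{N20,NVW,NW}. The proof of Lemma \ref{event} is the covariance operator argument of kernel ridge regression \cite{CDV,SZ}. The treatment of the posterior tail by prior mass and Markov's inequality follows \cite{GGV}, and \cite{MNP} for rescaled Gaussian priors.

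\subsection{Notation}

We write $|\cdot|$ for Euclidean and $\ell^2$ norms, and identify $\R^D$ with the sequences that vanish after the $D$-th term. Function spaces are over $\Om$. The Sobolev space $H^\alpha$ carries the equivalent Hilbert norm whose reproducing kernel is the Mat\'ern kernel $K$, see \ref{A:kernel}. We use throughout
\[
\kappa=N^{1/(2\alpha+d)},\qquad \delta=\kappa^{-\alpha},\qquad r=\kappa^2\delta,\qquad n=N\delta^2=\kappa^d,
\]
\[
\|w\|_\delta^2=\|w\|_{L^2}^2+\delta^2\|w\|_{H^\alpha}^2,\qquad
\|w\|_N^2=\frac1N\sum_{i=1}^Nw(X_i)^2,\qquad
\langle\xi,w\rangle_N=\frac1N\sum_{i=1}^N\xi_iw(X_i).
\]
The positive constants $c,C$, and those implicit in $\lesssim,\gtrsim,\simeq$, depend only on the fixed objects $\Om,g,\Phi,\alpha,S$ introduced next, unless we say otherwise.

\section{Main results for the Schr\"odinger model}\label{sec:main}

\subsection{Forward map, prior and posterior}

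The model is that of \cite[Section 2]{NW}. The domain $\Om$ is bounded and smooth with unit volume, and $g\in C^\infty(\partial\Om)$ satisfies $g\ge g_{\min}>0$. Let $(\lambda_k,e_k)$ be the $L^2$-orthonormal Dirichlet eigenpairs of $-\Delta/2$, in increasing order. Let $\Phi:\R\to(f_{\min},\infty)$, $f_{\min}\ge0$, be a smooth bijection with $\Phi'>0$ and bounded derivatives of all positive orders. Define
\[
F_\theta=\sum_k\theta_ke_k,\qquad f_\theta=\Phi(F_\theta),\qquad \|\theta\|_{h^s}^2=\sum_k\lambda_k^s\theta_k^2 .
\]
The prior on $\R^D$ is
\[
\Pi=N\big(0,(n\Lambda)^{-1}\big),\qquad \Lambda=\mathrm{diag}(\lambda_1^\alpha,\dots,\lambda_D^\alpha).
\]
We abbreviate the posterior \eqref{post} by $\mu$, write $P_{\theta_0}^N$ for the law of the data, and put $u_0=\G(\theta_0)$. The ground truth $\theta_0$ need not lie in $\R^D$, and $\theta_{0,D}$ denotes its projection onto $\R^D$.

\begin{cond}\label{cond}
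The integers $d,\alpha$ satisfy $d\le3$ and $\alpha\ge d+4$, and for some constant $S$,
\[
\|\theta_0\|_{h^\alpha}\le S,\qquad D\le Sn,\qquad \|\G(\theta_{0,D})-u_0\|_{L^2}\le S\delta .
\]
\end{cond}

This follows from \cite[Condition 2.3]{NW}, and is assumed from now on. Let $V_\theta\psi$ denote the solution $w$ of $\frac12\Delta w-f_\theta w=\psi$ with zero boundary values. The linearisation of $\G$ at $\eta$ is the affine map
\begin{equation}\label{lin}
\G_\eta(\theta)=u_\eta+V_\eta\big[u_\eta\Phi'(F_\eta)F_{\theta-\eta}\big].
\end{equation}

\subsection{Polynomial time guarantees}

\subsubsection{The algorithm}
The input consists of the data and a number $J\in\N$ of draws.

\begin{enumerate}[label=\textbf{\arabic*.},leftmargin=2em]
\item \emph{Regression.} Solve $(\mathbf K+nI)a=Y$, where $\mathbf K=(K(X_i,X_j))_{i,j}$, and set $\hat u=\sum_ia_iK(\cdot,X_i)$.

\item \emph{Inversion.} Set $\hat F=\Phi^{-1}(\Delta\hat u/(2\hat u))$ where this is defined, and $\hat F=0$ elsewhere. Compute
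\[
\bar\theta_k=N^{-d}\sum_{x\in\Om\cap N^{-1}\mathbb Z^d}\hat F(x)e_k(x),\qquad k=1,\dots,D.
\]

\item \emph{Linearisation.} Put $\bar\G=\G_{\bar\theta}$ and $\bar\ell_N(\theta)=-\frac12\sum_i(Y_i-\bar\G(\theta)(X_i))^2$. Compute $A\in\R^{N\times D}$ and $b\in\R^N$ with $(\bar\G(\theta)(X_i))_i=A\theta+b$. The posterior of the linearised model, $d\nu\propto e^{\bar\ell_N}d\Pi$, is
\[
\nu=N\big(\Sigma A^T(Y-b),\Sigma\big),\qquad \Sigma=(A^TA+n\Lambda)^{-1}.
\]

\item \emph{Sampling.} Draw $\vartheta_1,\dots,\vartheta_J$ independently from $\nu$. With weights $\omega=e^{\ell_N-\bar\ell_N}$, estimate $\int\varphi\,d\mu$ by
\[
\hat\varphi_J=\frac{\sum_{j=1}^J\omega(\vartheta_j)\varphi(\vartheta_j)}{\sum_{j=1}^J\omega(\vartheta_j)}.
\]
\end{enumerate}

As in \cite{NW}, solving a linear elliptic boundary value problem is a basic step. The other operations counted are real arithmetic, draws of standard normal or uniform variables, and evaluations of known functions such as $\Phi^{-1}$, $e_k$, $K$ and $\Delta K$. Step 1 takes $O(N^3)$ operations. Step 2 takes $O(N)$ operations at each of $O(N^d)$ grid points. Step 3 takes $D+1$ solves and $O(ND^2)$ operations, including a factorisation of $\Sigma$. For $\varphi(\theta)=\theta$, each draw in Step 4 takes one solve and $O(ND)$ operations. The total is
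\begin{equation}\label{cost}
D+1+J\ \text{ solves and }\ O(N^4+NDJ)\ \text{ operations}.
\end{equation}

\subsubsection{Posterior means and Lipschitz functionals}
We write $\mathbf P$ for probability over the randomisation, given the data.

\begin{thm}\label{func}
There are events $\mathcal E_N$ with $P_{\theta_0}^N(\mathcal E_N)\ge1-Ce^{-cn}$ on which, for all $J,m\in\N$, all $t>0$ and all $1$-Lipschitz maps $\varphi:\R^D\to\R^m$,
\[
\mathbf P\Big(\Big|\hat\varphi_J-\int\varphi\,d\mu\Big|>t+Ce^{-n}\Big)\le2e^{-cJt^2/r^2}+CJe^{-n}.
\]
\end{thm}

Theorem \ref{main} follows on taking $\varphi(\theta)=\theta$, $J=\lceil\eps^{-2}\rceil\le2N^{2P}$ and $t=\eps/2$. Indeed, $n$ is a positive power of $N$, so for $N$ large (depending on $P$) we have $Ce^{-n}\le\eps/2$ and $CJe^{-n}\le e^{-n/2}$. Also $Jt^2/r^2\ge\kappa^{2\alpha-4}/4\ge n/4$. The remaining $N$ are covered by enlarging the constant $C$ in Theorem \ref{main}, and the cost is \eqref{cost}.

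\subsubsection{Sampling, and recovery of the ground truth}
The next result is not needed for Theorem \ref{main}. The same draws define an independence Metropolis sampler \cite{Tie}: put $\zeta_1=\vartheta_1$, and let $\zeta_{j+1}=\vartheta_{j+1}$ with probability $\min\{1,\omega(\vartheta_{j+1})/\omega(\zeta_j)\}$ and $\zeta_{j+1}=\zeta_j$ otherwise. Let $\mathcal L(\zeta_J)$ be the law of $\zeta_J$ given the data, and $W_2$ the quadratic Wasserstein distance.

\begin{thm}\label{extra}
On the events $\mathcal E_N$ of Theorem \ref{func}:
\begin{enumerate}[label=\textbf{\roman*)}]
\item $W_2^2(\mathcal L(\zeta_J),\mu)\lesssim e^{-cJ}+Je^{-n}$ for all $J\in\N$.
\item $|E^\Pi[\theta|Z^{(N)}]-\theta_0|\lesssim\delta^{\alpha/(\alpha+2)}$.
\end{enumerate}
\end{thm}

For large $N$, part i) gives a sample of Wasserstein precision $N^{-P}$ after $O(\log N)$ draws. By part ii), our output recovers $\theta_0$ at the rate of \cite[Theorem 2.6]{NW}.

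\section{Random design regression in a Sobolev space}\label{sec:reg}

This section does not involve the PDE. Since $\|w\|_{H^\alpha}\le\kappa^\alpha\|w\|_\delta$, the interpolation inequalities \ref{A:sob} give
\begin{equation}\label{scale}
\|w\|_\infty\lesssim\sqrt n\,\|w\|_\delta,\qquad \|w\|_{H^j}\lesssim\kappa^j\|w\|_\delta\quad(0\le j\le\alpha).
\end{equation}

\begin{lem}\label{event}
With probability at least $1-3e^{-cn}$, all $w\in H^\alpha$ satisfy
\begin{align}
\tfrac12\|w\|_\delta^2\le\|w\|_N^2+\delta^2\|w\|_{H^\alpha}^2&\le\tfrac32\|w\|_\delta^2,\label{design}\\
|\langle\xi,w\rangle_N|&\le C\delta\|w\|_\delta.\label{noise}
\end{align}
\end{lem}

\begin{proof}
Work in the Hilbert space $(H^\alpha,\|\cdot\|_\delta)$. By \eqref{scale}, $w(x)=\langle k_x,w\rangle_\delta$ for some $k_x$ with $\|k_x\|_\delta^2\lesssim n$. The operators $T_i=k_{X_i}\otimes k_{X_i}$ are i.i.d.\ and have Hilbert--Schmidt norm $O(n)$. By Hoeffding's inequality in Hilbert space \ref{A:conc},
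\[
\Big\|\frac1N\sum_i(T_i-ET_i)\Big\|_{HS}\le\frac12
\]
except with probability $2e^{-cN/n^2}$, which is at most $2e^{-cn}$ because $N\ge n^3$. The quadratic form of this operator is $\|w\|_N^2-\|w\|_{L^2}^2$, so \eqref{design} follows.

Now fix a design satisfying \eqref{design}, and let
\[
\Xi=\sup_{\|w\|_\delta\le1}\langle\xi,w\rangle_N=\Big\|\frac1N\sum_i\xi_ik_{X_i}\Big\|_\delta .
\]
The second expression gives $E\,\Xi^2\lesssim n/N=\delta^2$. The first, with \eqref{design}, shows that $\Xi$ is a $\sqrt{3/(2N)}$-Lipschitz function of $\xi\in\R^N$. By Gaussian concentration \ref{A:conc}, $\Xi\le E\,\Xi+\delta$ except with probability $e^{-n/3}$.
\end{proof}

The log-likelihood ratio of a regression function $v\in H^\alpha$ against $u_0$ is
\[
L(v)=N\langle\xi,v-u_0\rangle_N-\tfrac N2\|v-u_0\|_N^2 .
\]
Thus $d\mu\propto e^{L(\G(\theta))}d\Pi$, $d\nu\propto e^{L(\bar\G(\theta))}d\Pi$ and $\log\omega(\theta)=L(\G(\theta))-L(\bar\G(\theta))$. On the event of Lemma \ref{event}, all $v,v'\in H^\alpha$ satisfy
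\begin{align}
|L(v)-L(v')|&\lesssim N\big(\delta+\|v-u_0\|_\delta+\|v'-u_0\|_\delta\big)\|v-v'\|_\delta,\label{Llip}\\
L(v)&\le Cn\big(1+\|v-u_0\|_{H^\alpha}\big)-\tfrac N4\|v-u_0\|_N^2.\label{Lup}
\end{align}
For \eqref{Llip}, apply \eqref{noise} to $v-v'$, factor the difference of squares, and use $\|\cdot\|_N\lesssim\|\cdot\|_\delta$. For \eqref{Lup}, put $w=v-u_0$. Then \eqref{design} and \eqref{noise} give $\langle\xi,w\rangle_N\le C\delta\|w\|_N+C\delta^2\|w\|_{H^\alpha}$, and $C\delta\|w\|_N\le\frac14\|w\|_N^2+C^2\delta^2$.

\section{Proofs for the Schr\"odinger model}

\subsection{Estimates for the forward map}\label{sec:pde}

Weyl's law \ref{A:spec} and $D\le S\kappa^d$ imply
\begin{equation}\label{bern}
\|F_\theta\|_{H^s}\lesssim\|\theta\|_{h^s}\lesssim\kappa^s|\theta|,\qquad\theta\in\R^D,\quad s=0,\dots,\alpha .
\end{equation}

\begin{lem}\label{reg}
Let $s\ge2$ be an integer and $\|\theta\|_{h^s}\le M$. With constants depending also on $s,M$,
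\[
\|V_\theta\psi\|_{H^{s+2}}\lesssim\|\psi\|_{H^s},\qquad
\|V_\theta\psi\|_{H^2}\simeq\|\psi\|_{L^2},\qquad
\|V_\theta\psi\|_{L^2}\lesssim\|\psi\|_{L^1},
\]
for $\psi\in H^s$ in the first estimate and $\psi\in L^2$ in the others. Moreover $\|u_\theta\|_{H^{s+2}}\lesssim1$ and $\inf_\Om u_\theta\gtrsim1$.
\end{lem}

\begin{proof}
By \ref{A:prod}, $f=f_\theta$ is bounded in $H^s$. Let $w=V_\theta\psi$. Testing the equation against $w$, and using $f\ge0$ and Poincar\'e's inequality, gives $\|w\|_{H^1}\lesssim\|\psi\|_{L^2}$. By \ref{A:prod} and \ref{A:ell},
\[
\|w\|_{H^{j+2}}\lesssim\|\psi+fw\|_{H^j}\lesssim\|\psi\|_{H^j}+\|w\|_{H^j},\qquad0\le j\le s,
\]
so $\|w\|_{H^{j+2}}\lesssim\|\psi\|_{H^j}$ by induction on $j$. The equation itself gives $\|\psi\|_{L^2}\lesssim\|w\|_{H^2}$. The operator $V_\theta$ is symmetric on $L^2$ and bounded from $L^2$ to $H^2\subset L^\infty$, so the $L^1$ estimate follows by duality.

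If $\tilde g$ is the harmonic extension of $g$, then $u_\theta=\tilde g+V_\theta[f\tilde g]$, which is bounded in $H^{s+2}$. Finally let $v(x)=g_{\min}\exp\{\sqrt{2\|f\|_\infty}\,(x_1-\sup_{y\in\Om}y_1)\}$. Then $\frac12\Delta v-fv\ge0$ in $\Om$ and $v\le g$ on $\partial\Om$, so $u_\theta\ge v\gtrsim1$ by the maximum principle.
\end{proof}

\begin{lem}\label{taylor}
Let $\|\theta\|_{h^{\alpha-2}},\|\eta\|_{h^{\alpha-2}}\le M$. With constants depending also on $M$,
\begin{equation}\label{stab}
\|\G(\theta)-u_\eta\|_{H^2}\simeq|\theta-\eta|\simeq\|\G_\eta(\theta)-u_\eta\|_{H^2}.
\end{equation}
If moreover $\theta,\eta\in\R^D$, then
\begin{equation}\label{rem}
\|\G(\theta)-\G_\eta(\theta)\|_\delta\lesssim|\theta-\eta|^2+r|\theta-\eta| .
\end{equation}
\end{lem}

\begin{proof}
Put $h=F_\theta-F_\eta$ and $z=u_\theta-u_\eta$, so that $\|h\|_{L^2}=|\theta-\eta|$. Subtracting the equations \eqref{pde} for $\theta$ and $\eta$ gives
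\[
z=V_\eta[(f_\theta-f_\eta)u_\theta].
\]
The functions $F_\theta,F_\eta$ take values in a fixed compact interval, on which $\Phi'\simeq1$. Also $u_\theta,u_\eta\simeq1$. Hence $|(f_\theta-f_\eta)u_\theta|\simeq|h|\simeq|u_\eta\Phi'(F_\eta)h|$ pointwise, and \eqref{stab} follows from Lemma \ref{reg}.

By \eqref{lin} and Taylor's formula, $\G(\theta)-\G_\eta(\theta)=V_\eta\psi$ with
\[
\psi=h^2\,u_\theta\int_0^1(1-t)\Phi''(F_\eta+th)\,dt+hz\,\Phi'(F_\eta).
\]
The functions $h$ and $z$, and the factors multiplying $h^2$ and $hz$, are bounded in $H^{\alpha-2}\subset L^\infty$. Cauchy--Schwarz and \eqref{stab} give $\|\psi\|_{L^1}\lesssim|\theta-\eta|^2$. The product estimates \ref{A:prod}, followed by \eqref{bern} and \eqref{stab}, give
\[
\|\psi\|_{H^{\alpha-2}}\lesssim\|h\|_\infty+\|z\|_\infty\lesssim\|h\|_{H^2}+\|z\|_{H^2}\lesssim\kappa^2|\theta-\eta| .
\]
By Lemma \ref{reg}, $\|V_\eta\psi\|_\delta\lesssim\|\psi\|_{L^1}+\delta\|\psi\|_{H^{\alpha-2}}$, which proves \eqref{rem}.
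\end{proof}

\subsection{Initialisation}

\begin{lem}\label{init}
For $N$ large enough, on the event of Lemma \ref{event},
\[
|\bar\theta-\theta_0|\lesssim r\qquad\text{and}\qquad\|\bar\theta\|_{h^{\alpha-2}}\lesssim1 .
\]
\end{lem}

\begin{proof}
Let $w=\hat u-u_0$. The linear system in Step 1 says that $\xi_i-w(X_i)=na_i$. Multiply by $w(X_i)/N$ and sum. Since $\sum_ia_iw(X_i)=\langle\hat u,w\rangle_{H^\alpha}$, we obtain
\[
\|w\|_N^2+\delta^2\|w\|_{H^\alpha}^2=\langle\xi,w\rangle_N-\delta^2\langle u_0,w\rangle_{H^\alpha}\lesssim\delta\|w\|_\delta .
\]
By \eqref{design}, $\|w\|_\delta\lesssim\delta$. As $\alpha\ge5$, \eqref{scale} and the Sobolev embedding give
\[
\|w\|_{H^2}\lesssim r,\qquad\|w\|_{C^2}\lesssim\kappa^{4-\alpha}\to0,\qquad\|w\|_{C^3}\lesssim1 .
\]
So $\hat u\gtrsim1$ for large $N$, and
\[
\frac{\Delta\hat u}{2\hat u}-f_{\theta_0}=\frac{\frac12\Delta w-f_{\theta_0}w}{\hat u}
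\]
is $O(r)$ in $L^2$ and $O(\kappa^{4-\alpha})$ uniformly. For large $N$, both terms on the left therefore take values in a fixed compact subinterval of $(f_{\min},\infty)$, on which $\Phi^{-1}$ is smooth. It follows that $\|\hat F-F_{\theta_0}\|_{L^2}\lesssim r$ and $\|\hat F\|_{C^1}\lesssim1$.

For $k\le D$ the function $\hat Fe_k$ vanishes on $\partial\Om$, and its extension by zero has Lipschitz constant $\lesssim\|e_k\|_{H^3}\lesssim\kappa^3$. Hence the Riemann sum $\bar\theta_k$ differs from $\langle\hat F,e_k\rangle_{L^2}$ by $O(\kappa^3/N)=O(N^{-1/2})$. By Bessel's inequality, $|\bar\theta-\theta_{0,D}|\lesssim r+\sqrt{D/N}\lesssim r$. Then \eqref{bern} gives $\|\bar\theta\|_{h^{\alpha-2}}\lesssim1+\kappa^{\alpha-2}r=2$.

Finally, $\|\G(\theta_{0,D})-u_0\|_\delta\lesssim\delta$ by Condition \ref{cond} and Lemma \ref{reg}. So $|\theta_{0,D}-\theta_0|\lesssim r$ by \eqref{stab} and \eqref{scale}.
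\end{proof}

\subsection{Gaussian comparison for the posterior measure}

\begin{thm}\label{compare}
There are events $\mathcal E_N$ with $P_{\theta_0}^N(\mathcal E_N)\ge1-Ce^{-cn}$ on which some Borel set $B\subset\R^D$, depending on the data, has the following properties.
\begin{enumerate}[label=\textbf{\roman*)}]
\item Every $\theta\in B$ satisfies
\[
\|\theta\|_{h^\alpha}\lesssim1,\qquad\|\G(\theta)-u_0\|_\delta\lesssim\delta,\qquad|\theta-\bar\theta|\lesssim r,\qquad|\log\omega(\theta)|\lesssim N\delta r^2\le1 .
\]
\item $\mu(B^c)\le e^{-n}$, $\nu(B^c)\le e^{-n}$, and $\int_{B^c}|\theta-\bar\theta|^2\,d(\mu+\nu)\lesssim e^{-n}$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $N$ is large, since for bounded $N$ we can take $\mathcal E_N=\emptyset$. Put $q(\theta)=n\|\theta\|_{h^\alpha}^2/8$. Under the prior, $8q$ has the $\chi^2_D$ law, so
\[
\int e^{2q}\,d\Pi=2^{D/2},\qquad\int e^{3q}\,d\Pi=2^D .
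\]
For fixed $\theta$, the likelihood ratio $e^{L(\G(\theta))}$ has $P^N_{\theta_0}$-expectation $1$. By Fubini's theorem and Markov's inequality, with probability at least $1-e^{-n}$,
\begin{equation}\label{markov}
\int e^{L(\G(\theta))+2q(\theta)}\,d\Pi(\theta)\le2^{D/2}e^n .
\end{equation}
Let $\mathcal E_N$ be the event on which \eqref{design}, \eqref{noise} and \eqref{markov} hold. The rest of the argument is deterministic.

Below, $\F$ stands for either $\G$ or $\bar\G$. By \eqref{lin} and Lemmas \ref{reg} and \ref{init},
\begin{equation}\label{growth}
\|\bar\G(\theta)\|_{H^\alpha}\lesssim1+\|\theta\|_{h^\alpha},\qquad\theta\in\R^D .
\end{equation}
So both maps $\F$ send $h^\alpha$-bounded sets to $H^\alpha$-bounded sets. We shall take $B=B_M$ for a large constant $M$, where
\[
B_M=\Big\{\theta\in\R^D:\ \|\theta\|_{h^\alpha}\le M,\ \ \min_{\F\in\{\G,\bar\G\}}\|\F(\theta)-u_0\|_N\le M\delta\Big\}.
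\]

\textbf{Step I: bounds on $B_M$.} In this step constants may depend on $M$. Let $\theta\in B_M$ and let $\F$ attain the minimum. By \eqref{design}, $\|\F(\theta)-u_0\|_\delta\lesssim\delta$. By \eqref{stab}, \eqref{scale} and Lemma \ref{init},
\[
|\theta-\bar\theta|\lesssim\|\F(\theta)-u_{\bar\theta}\|_{H^2}\le\|\F(\theta)-u_0\|_{H^2}+\|u_0-u_{\bar\theta}\|_{H^2}\lesssim\kappa^2\delta+|\theta_0-\bar\theta|\lesssim r .
\]
Then \eqref{rem} gives $\|\G(\theta)-\bar\G(\theta)\|_\delta\lesssim r^2\le\delta$. In particular both $\G(\theta)$ and $\bar\G(\theta)$ lie within $O(\delta)$ of $u_0$ in the norm $\|\cdot\|_\delta$. Now \eqref{Llip} and $L(u_0)=0$ yield
\begin{equation}\label{onB}
|\log\omega(\theta)|\lesssim N\delta r^2,\qquad|L(\G(\theta))|+|L(\bar\G(\theta))|\lesssim n .
\end{equation}
In view of \eqref{key}, this proves i) for every fixed $M$.

\smallskip
\textbf{Step II: the normalising constants.} Consider the cube $Q=\theta_{0,D}+[0,N^{-1/2}]^D$. For $\theta\in Q$ we have $|\theta-\theta_{0,D}|\le\sqrt{D/N}\lesssim\delta$, so $\|\theta\|_{h^\alpha}\lesssim1$ by \eqref{bern}. Then $\|\G(\theta)-u_0\|_\delta\lesssim\delta$ by \eqref{stab}, Condition \ref{cond} and Lemma \ref{reg}. By \eqref{design}, $Q\subset B_{M_0}$ for some constant $M_0$.

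The prior density is $e^{-4q}\prod_k(n\lambda_k^\alpha/2\pi)^{1/2}$, and $q\lesssim n$ on $Q$. Using $\delta^2\lambda_k^\alpha\gtrsim(k/n)^{2\alpha/d}$, $D\lesssim n$ and $n^D/D!\le e^n$, we get
\[
\Pi(Q)\ge e^{-Cn}\prod_{k=1}^D\Big(\frac{\delta^2\lambda_k^\alpha}{2\pi}\Big)^{1/2}\ge e^{-C'n}\Big(\frac{D!}{n^D}\Big)^{\alpha/d}\ge e^{-C''n}.
\]
Together with \eqref{onB} on $B_{M_0}$, this gives a constant $C_1$ such that, for both choices of $\F$,
\begin{equation}\label{evidence}
\int e^{L(\F(\theta))}\,d\Pi(\theta)\ge e^{-C_1n}.
\end{equation}

\textbf{Step III: the tails.} There is a constant $C_2$ such that, for both choices of $\F$,
\[
\int e^{L(\F(\theta))+2q(\theta)}\,d\Pi(\theta)\le e^{C_2n}.
\]
For $\G$ this is \eqref{markov}. For $\bar\G$ it follows from $\int e^{3q}d\Pi=2^D$, because \eqref{Lup} and \eqref{growth} give $L(\bar\G(\theta))\le Cn(1+\|\theta\|_{h^\alpha})\le C'n+q(\theta)$.

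Let $M\ge R>0$ and $\theta\notin B_M$. If $\|\theta\|_{h^\alpha}>R$, then $q(\theta)\le2q(\theta)-nR^2/8$. If $\|\theta\|_{h^\alpha}\le R$, then $\|\F(\theta)-u_0\|_N>M\delta$, and \eqref{Lup} gives $L(\F(\theta))+q(\theta)\le(C_R-M^2/4)n$, where $C_R$ does not depend on $M$. Therefore
\[
\int_{B_M^c}e^{L(\F(\theta))+q(\theta)}\,d\Pi(\theta)\le e^{(C_2-R^2/8)n}+e^{(C_R-M^2/4)n}.
\]
Choose first $R$ and then $M$ so that the right side is at most $e^{-(C_1+1)n}$, and set $B=B_M$. Dividing by \eqref{evidence} gives $\int_{B^c}e^q\,d\mu\le e^{-n}$ and $\int_{B^c}e^q\,d\nu\le e^{-n}$. Since $e^q\ge1$ and $|\theta-\bar\theta|^2\lesssim1+\|\theta\|_{h^\alpha}^2\lesssim e^{q(\theta)}$, this proves ii).
\end{proof}

\subsection{Proofs for Section \ref{sec:main}}

Fix data in $\mathcal E_N$. Let $\mu_B,\nu_B$ be the measures $\mu,\nu$ conditioned on $B$, so that $d\mu_B\propto\omega\,d\nu_B$ with $\omega\simeq1$ on $B$. The event $\mathcal A=\{\vartheta_1,\dots,\vartheta_J\in B\}$ has $\mathbf P(\mathcal A^c)\le Je^{-n}$, and given $\mathcal A$ the draws are i.i.d.\ from $\nu_B$. The set $B$ enters only the analysis, not the algorithm.

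\begin{proof}[Proof of Theorem \ref{func}]
Subtracting a constant, assume $\varphi(\bar\theta)=0$. Then $|\varphi(\theta)|\le|\theta-\bar\theta|$, which is $O(r)$ on $B$. Put $\varphi_B=\int\varphi\,d\mu_B$. By Theorem \ref{compare} ii),
\[
\Big|\int\varphi\,d\mu-\varphi_B\Big|=\Big|\int_{B^c}(\varphi-\varphi_B)\,d\mu\Big|\lesssim e^{-n}.
\]
On $\mathcal A$ we have $\sum_j\omega(\vartheta_j)\gtrsim J$, and hence
\[
|\hat\varphi_J-\varphi_B|\lesssim\Big|\frac1J\sum_{j=1}^J\omega(\vartheta_j)\big(\varphi(\vartheta_j)-\varphi_B\big)\Big| .
\]
Given $\mathcal A$, the summands are independent, centred and of norm $O(r)$. Hoeffding's inequality \ref{A:conc} gives $\mathbf P(|\hat\varphi_J-\varphi_B|>t\mid\mathcal A)\le2e^{-cJt^2/r^2}$. This proves Theorem \ref{func}, and with it Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extra}]
i) Given $\mathcal A$, the sequence $(\zeta_j)_{j\le J}$ is a Markov chain on $B$. It is reversible for $\mu_B$, because $\omega(x)\min\{1,\omega(y)/\omega(x)\}$ is symmetric in $x,y$. Its transition kernel is at least $c\,\nu_B$, because $\omega\simeq1$. Doeblin's bound \ref{A:mark} and the bounds on $\mathbf P(\mathcal A^c)$ and $\mu(B^c)$ give $\|\mathcal L(\zeta_J)-\mu\|_{TV}\lesssim e^{-cJ}+Je^{-n}$. Also $\mathcal L(\zeta_J)\le J\nu$ as measures, since $\zeta_J$ is one of the draws. By the second part of \ref{A:mark},
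\[
W_2^2(\mathcal L(\zeta_J),\mu)\lesssim r^2\|\mathcal L(\zeta_J)-\mu\|_{TV}+\int_{B^c}|\theta-\bar\theta|^2\,d(J\nu+\mu)\lesssim e^{-cJ}+Je^{-n}.
\]

ii) For $\theta\in B$, the function $u_\theta-u_0$ is $O(\delta)$ in $L^2$, and $O(1)$ in $H^{\alpha+2}$ by Lemma \ref{reg}. By \eqref{stab} and interpolation, $|\theta-\theta_0|\lesssim\|u_\theta-u_0\|_{H^2}\lesssim\delta^{\alpha/(\alpha+2)}$. The set $B^c$ contributes $O(e^{-n})$ to $\int|\theta-\theta_0|\,d\mu$.
\end{proof}

\begin{rem}[The role of $\alpha$]
The full strength of $\alpha\ge d+4$ is used only to bound \eqref{key}. Theorem \ref{compare} also gives $\|\mu-\nu\|_{TV}\lesssim\kappa^{d+4-\alpha}$. This tends to zero in every case covered by \cite{NW} except $d=3$, $\alpha=7$, where our bound gives only bounded weights. In all cases it is the weights that allow the precision $N^{-P}$ for arbitrary $P$.
\end{rem}

\appendix

\section{Review of standard facts}\label{app}

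Here $\Om\subset\R^d$ is a bounded smooth domain, $d\le3$, and $j,s\ge0$ are integers on which the constants may depend. For \ref{A:spec}--\ref{A:ell} see \cite[Chapters 4, 5, 8 and 13]{Tay} and \cite[Chapters 3 and 8]{GT}.

\begin{enumerate}[label=(A\arabic*),leftmargin=3em,itemsep=3pt]
\item\label{A:spec} \emph{The Dirichlet Laplacian.} One has $\lambda_k\simeq k^{2/d}$ and $\|F_\theta\|_{H^s}\lesssim\|\theta\|_{h^s}$.

\item\label{A:sob} \emph{Embedding and interpolation.} $H^{j+2}$ embeds continuously in $C^j(\bar\Om)$. For $s\ge2$ and $j\le s$,
\[
\|w\|_{H^j}\lesssim\|w\|_{L^2}^{1-j/s}\|w\|_{H^s}^{j/s},\qquad\|w\|_\infty\lesssim\|w\|_{L^2}^{1-d/(2s)}\|w\|_{H^s}^{d/(2s)} .
\]

\item\label{A:prod} \emph{Products and compositions.} For $s\ge2$ and $j\le s$,
\[
\|vw\|_{H^j}\lesssim\|v\|_{H^s}\|w\|_{H^j},\qquad\|vw\|_{H^s}\lesssim\|v\|_\infty\|w\|_{H^s}+\|v\|_{H^s}\|w\|_\infty .
\]
Composition with a smooth function $\R\to\R$ maps bounded subsets of $H^s$ to bounded subsets.

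\item\label{A:ell} \emph{The Dirichlet problem.} If $w\in H^2$ vanishes on $\partial\Om$ and $\Delta w\in H^j$, then $\|w\|_{H^{j+2}}\lesssim\|\Delta w\|_{H^j}$. For bounded $f\ge0$ and $\psi\in L^2$, the equation $\frac12\Delta w-fw=\psi$ has a unique solution $w\in H^2$ vanishing on $\partial\Om$. For such $f$, if $w\in C^2(\bar\Om)$ satisfies $\frac12\Delta w-fw\ge0$ in $\Om$ and $w\le0$ on $\partial\Om$, then $w\le0$.

\item\label{A:kernel} \emph{The Mat\'ern kernel} \cite[Chapter 10]{Wen}. For $\alpha>d/2$, the reproducing kernel Hilbert space on $\Om$ of
\[
K(x,y)=(2\pi)^{-d}\int_{\R^d}e^{it\cdot(x-y)}(1+|t|^2)^{-\alpha}\,dt
\]
is $H^\alpha(\Om)$, with a norm equivalent to the usual one.

\item\label{A:conc} \emph{Concentration.} If $U_1,\dots,U_J$ are independent centred random vectors in a separable Hilbert space with $\|U_j\|\le\beta$, then $\Pr(\|J^{-1}\sum_jU_j\|>t)\le2e^{-Jt^2/(2\beta^2)}$ \cite[Theorem 3.5]{Pin}. If $\Xi$ is a $\beta$-Lipschitz function of a standard normal vector, then $\Pr(\Xi>E\,\Xi+t)\le e^{-t^2/(2\beta^2)}$ \cite[Theorem 5.6]{BLM}.

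\item\label{A:mark} \emph{Used only for Theorem \ref{extra} i).} If a Markov kernel is bounded below by $c$ times a fixed probability measure, then after $j$ steps the chain is within $(1-c)^j$ of its invariant law in total variation \cite[Theorem 16.2.4]{MT}. For probability measures $\mu_1,\mu_2$ on $\R^D$ and any $x_0$, $W_2^2(\mu_1,\mu_2)\le2\int|x-x_0|^2\,d|\mu_1-\mu_2|(x)$ \cite[Theorem 6.15]{Vil}.
\end{enumerate}

\end{document}
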